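# A Short Proof for Two-Stage Hard Thresholding with Voting using Exact Contrasts and Simultaneous Bounds

Claude

*Autonomous unpublished manuscript*

**Summary**. Guo, Kang, Cai and Small showed that two-stage hard thresholding (TSHT) with voting recovers the valid instruments and yields a valid confidence interval for a causal effect under the plurality rule. We give one short proof of their low and high dimensional theorems, with the procedure and all of its tuning constants unchanged. The error of each voting statistic is exactly a linear contrast of reduced-form errors with two random coefficients, and a single bound of Scheffé type covers all such contrasts. No Taylor expansion is needed, and selection reduces to a deterministic statement that holds in any dimension. The required facts about the debiased square-root Lasso are proved in full. We also show that a scale factor in the printed high dimensional separation condition must be corrected, and we work under a condition weaker than the one the original proof requires.

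## 1. Introduction

### 1.1. *Motivation: Why Voting Works*

When some instrumental variables (IVs) may be invalid, each relevant candidate still gives a ratio estimate of the causal effect. The plurality rule says that the true effect is the most frequent limit of these ratios. The procedure of Guo et al. [2018], hereafter GKCS, discards irrelevant candidates, lets the others vote for those they agree with, and estimates the effect from the winners.

The main result of GKCS is that the resulting interval has correct asymptotic coverage. Their Theorem 2 proves this, with oracle width, in fixed dimension, and their Theorem 3 proves it in high dimensions. We follow the numbering of their arXiv version. The proofs use twelve lemmas and more than a hundred displays, many of which expand ratios and quadratic forms and bound the remainders. This paper shows that the expansions can be avoided.

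### 1.2. *Prior Work*

Windmeijer et al. [2021] obtain oracle properties by grouping instruments with overlapping confidence intervals. Guo [2023] revisits the voting step and constructs intervals that tolerate selection errors. Mei et al. [2026] treat several exposures, and Burman et al. [2026] replace selection by a smoothed mode; both keep the number of instruments fixed. Kang et al. [2024] survey the area. For the high dimensional theorem, we know of no proof other than the original.

Several of our tools are borrowed. Studying a ratio through a linear combination of its numerator and denominator goes back to Anderson and Rubin [1949] and Fieller [1954]. The device is used for invalid IVs by Guo [2023], and our identity (8) appears in Section 4.1 of Burman et al. [2026]. Bounding all contrasts in a subspace by one chi-squared variable is due to Scheffé [1953]. The final count of votes is that of GKCS.

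Our Lemma 1 condenses standard Lasso arguments. The cone argument follows Bickel et al. [2009] and Belloni et al. [2011], and the entrywise comparison of Gram matrices follows van de Geer and Bühlmann [2009]. The debiasing decomposition and the variance bounds follow Javanmard and Montanari [2014] and GKCS.

### 1.3. *Our Contributions*

We simplify the original argument in three ways. First, an exact identity replaces the expansion of the voting statistic. Its coefficients depend on the data, which costs nothing because the thresholds of TSHT already exceed the relevant Scheffé bound. Second, one deterministic proposition handles selection in both regimes. Third, the same algebra gives the error of the final estimator, so its numerator and denominator need no separate analysis.

The saving is modest in fixed dimension and large in high dimensions. We invoke no lemma of GKCS, no Lasso oracle inequality and no restricted eigenvalue theorem. The only probabilistic facts taken as known are the classical limit theorems and the normal and chi-squared tails.

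Sections 2 and 3 recall the model and the procedure. Section 4 states the results, and Section 5 concludes. The theorems are proved in Section A, and the auxiliary lemma and the counterexample in Section B.

## 2. Model

Let $I_j$ be the $j$th coordinate vector, and let $\|x\|_n=\|x\|_2/\sqrt n$ for $x\in\mathbb R^n$. For a vector $v$, let $\|v\|_0$ count its non-zero entries, and let $v_J$ be $v$ with the entries outside $J$ set to zero. Vectors and matrices are padded with zeros when dimensions require it. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_F$ is the Frobenius norm. For positive semi-definite $\Theta$, put $\|c\|_\Theta=(c^\top\Theta c)^{1/2}$. We write $x_n\gg y_n$ if $y_n/x_n\to0$.

### 2.1. *Structural and Reduced Forms*

We observe $n$ i.i.d. copies of an outcome $Y_i$, an exposure $D_i$, candidate instruments $Z_{i\cdot}\in\mathbb R^{p_z}$ and covariates $X_{i\cdot}\in\mathbb R^{p_x}$, with

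$$Y_i=D_i\beta+Z_{i\cdot}^\top\pi+X_{i\cdot}^\top\phi+e_i,\qquad D_i=Z_{i\cdot}^\top\gamma+X_{i\cdot}^\top\psi+\epsilon_{i2}.$$

Let $W=(Z,X)$ be the $n\times p$ design and let $\widehat\Sigma=W^\top W/n$. The matrix $\Sigma=\mathbf E\widehat\Sigma$ is assumed finite and invertible. Substitution gives the reduced form

$$(Y,D)=W\theta+\epsilon,\qquad \mathbf E(\epsilon_{i\cdot}\mid W_{i\cdot})=0,\qquad \mathrm{Cov}(\epsilon_{i\cdot}\mid W_{i\cdot})=\Theta. \tag{1}$$

The first $p_z$ rows of the $p\times2$ matrix $\theta$ are $(\Gamma,\gamma)$, where $\Gamma=\beta\gamma+\pi$. For $b\in\mathbb R$, put $c_b=(1,-b)^\top$ and $\sigma(b)=\|c_b\|_\Theta$. Then $\sigma=\sigma(\beta)$ is the standard deviation of $e_i$.

Let $s_{z1}=\|\gamma\|_0$ and $s=\max\{\|\gamma\|_0,\|\psi\|_0,\|\pi\|_0,\|\phi\|_0\}$. Each column of $\theta$ has at most $4s$ non-zero entries.

### 2.2. *Identification*

Define

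$$\mathcal S=\{j:\gamma_j\ne0\},\qquad \delta_{\min}=\min_{j\in\mathcal S}|\gamma_j|,\qquad b_j=\Gamma_j/\gamma_j\quad(j\in\mathcal S).$$

The relevant and valid instruments are $\mathcal V=\{j\in\mathcal S:\pi_j=0\}=\{j\in\mathcal S:b_j=\beta\}$. We assume throughout

(IN1-P) **Plurality rule**: $|\mathcal V|>\max_{b\neq\beta}|\{j\in\mathcal S:b_j=b\}|$.

The pairs $(\beta,\pi)$ compatible with a given reduced form are $(b,\Gamma-b\gamma)$ for $b\in\mathbb R$. Such a pair obeys the plurality rule exactly when $b$ is the unique most frequent value of the $b_j$. Thus at most one pair obeys the rule, while infinitely many violate it. This is the sense in which Theorem 1 of GKCS characterizes identification.

## 3. Two-Stage Hard Thresholding with Voting

### 3.1. *Inputs*

The procedure uses estimates $\widehat\Gamma,\widehat\gamma,\widehat\Theta$, a $p\times p_z$ matrix $\widehat U$ that depends only on $W$, and a multiplicity parameter $m$.

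In the low dimensional setting, $(\widehat\Gamma,\widehat\gamma)$ comes from least squares in (1), and $\widehat\Theta$ is the residual cross-product matrix divided by $n$. The matrix $\widehat U$ consists of the first $p_z$ columns of $\widehat\Sigma^{-1}$, and $m=\max(p_z,n)$.

In the high dimensional setting, put $\lambda=\sqrt{\log p/n}$. The two columns of the square-root Lasso estimate $\widetilde\theta$ minimize

$$\|y-Wt\|_n+\sqrt{2.01}\,\lambda\sum_{l=1}^p\|W_{\cdot l}\|_n|t_l| \tag{2}$$

over $t$, for $y=Y$ and $y=D$, and $\widehat\Theta$ is formed from their residuals. With $M_1$ as in (R1) below,

$$\widehat U_{\cdot j}\in\operatorname*{argmin}_u\big\{\|Wu\|_n:\ \|\widehat\Sigma u-I_j\|_\infty\le12M_1^2\lambda\big\}. \tag{3}$$

If the constraint is infeasible, take $\widehat U_{\cdot j}=I_j$. The debiased estimates are

$$(\widehat\Gamma_j,\widehat\gamma_j)=\widetilde\theta_{j\cdot}+\widehat U_{\cdot j}^\top W^\top\{(Y,D)-W\widetilde\theta\}/n. \tag{4}$$

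GKCS take $m=p_z$ in this setting, and their Section 3.2 requires $m$ to grow with $n$. We allow any $m\to\infty$ with $p_z\le m\le p$.

### 3.2. *Thresholding and Voting*

In both settings, write

$$\eta=\sqrt{\log m/n},\qquad \nu(a)=\|W\widehat Ua\|_n,\qquad \widehat\sigma(b)=\|c_b\|_{\widehat\Theta}.$$

Note that $\nu$ and $\|\cdot\|_{\widehat\Theta}$ are seminorms. The first stage keeps

$$\widehat{\mathcal S}=\{j:|\widehat\gamma_j|\ge\tau_j\},\qquad \tau_j=(2.01\,\widehat\Theta_{22})^{1/2}\,\nu(I_j)\,\eta .$$

For $j,k\in\widehat{\mathcal S}$, define

$$\widehat b_j=\widehat\Gamma_j/\widehat\gamma_j,\qquad \widehat\pi^{[j]}_k=\widehat\Gamma_k-\widehat b_j\widehat\gamma_k,\qquad a_{jk}=I_k-(\widehat\gamma_k/\widehat\gamma_j)I_j .$$

In the second stage, $j$ votes for $k$ if

$$|\widehat\pi_k^{[j]}|\le\tau_{jk},\qquad \tau_{jk}=2.01\,\widehat\sigma(\widehat b_j)\,\nu(a_{jk})\,\eta .$$

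The set $\widehat{\mathcal V}$ consists of those $k\in\widehat{\mathcal S}$ whose number of votes is maximal or exceeds $|\widehat{\mathcal S}|/2$.

### 3.3. *Point Estimate and Confidence Interval*

In low dimensions, let $\widehat w=\widehat A\widehat\gamma_{\widehat{\mathcal V}}$ with $\widehat A=\{(\widehat\Sigma^{-1})_{\widehat{\mathcal V}\widehat{\mathcal V}}\}^{-1}$, which gives two-stage least squares. In high dimensions, let $\widehat w=\widehat\gamma_{\widehat{\mathcal V}}$. Then set

$$\widehat\beta=\frac{\widehat w^\top\widehat\Gamma}{\widehat w^\top\widehat\gamma},\qquad \widehat{\mathrm{Var}}=\frac{\widehat\sigma(\widehat\beta)^2\,\nu(\widehat w)^2}{(\widehat w^\top\widehat\gamma)^2},\qquad \mathrm{CI}=\widehat\beta\pm z_{1-\alpha/2}\sqrt{\widehat{\mathrm{Var}}/n}. \tag{5}$$

## 4. Theoretical Results

Let $E=(\widehat\Gamma-\Gamma,\widehat\gamma-\gamma)$ be the $p_z\times2$ matrix of estimation errors, and let $\bar\nu=\max_{j\le p_z}\nu(I_j)$. Both theorems rest on the following deterministic statement.

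PROPOSITION 1. *Suppose that* (IN1-P) *and the following conditions hold.*

(C1) $|a^\top Ec|\le\sqrt{2.005\,\|a\|_0}\;\eta\,\nu(a)\,\|c\|_{\widehat\Theta}$ *for all $c\in\mathbb R^2$ and all $a\in\mathbb R^{p_z}$ with $\|a\|_0\le2$.*

(C2) $0<\tau_j\le0.001\,\delta_{\min}$ *for all $j\le p_z$.*

(C3) $|b_j-b_k|>8.1\,\eta\,\bar\nu\,\widehat\sigma(b_j)/\delta_{\min}$ *for all $j,k\in\mathcal S$ with $b_j\ne b_k$.*

*Then $\widehat{\mathcal S}=\mathcal S$, instrument $j$ votes for $k$ if and only if $b_j=b_k$, and $\widehat{\mathcal V}=\mathcal V$.*

### 4.1. *Low Dimensional Setting*

Here the law of an observation does not depend on $n$, and it is non-degenerate in the sense that $\Theta_{22}>0$ and $\sigma>0$. Put

$$A=\{(\Sigma^{-1})_{\mathcal V\mathcal V}\}^{-1}=\Sigma_{\mathcal V\mathcal V}-\Sigma_{\mathcal V\mathcal V^c}(\Sigma_{\mathcal V^c\mathcal V^c})^{-1}\Sigma_{\mathcal V^c\mathcal V}.$$

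THEOREM 1 (Lemma 1 and Theorem 2 of GKCS). *Under* (IN1-P), *we have $\mathbf P(\widehat{\mathcal V}=\mathcal V)\to1$,*

$$\sqrt n(\widehat\beta-\beta)\xrightarrow{d}N\Big(0,\frac{\sigma^2}{\gamma_{\mathcal V}^\top A\gamma_{\mathcal V}}\Big),\qquad\text{and}\qquad \mathbf P(\beta\in\mathrm{CI})\to1-\alpha .$$

In particular, with probability tending to one, the interval equals the oracle interval computed with $\mathcal V$ known.

### 4.2. *High Dimensional Setting*

Now the law may depend on $n$, while $M_1,M_2\ge1$ are constants. The assumptions are as follows.

(R1) The eigenvalues of $\Sigma$ lie in $[1/M_1,M_1]$, and $(\mathbf E|v^\top W_{i\cdot}|^q)^{1/q}\le M_1\sqrt q$ for all unit vectors $v$ and all $q\ge1$.

(R2) Given $W$, the rows of $\epsilon$ are i.i.d. $N(0,\Theta)$, and the eigenvalues of $\Theta$ lie in $[1/M_2,M_2]$.

(R3) $\|\gamma_{\mathcal V}\|_2\gg s_{z1}\log p/\sqrt n$.

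(IN2) $\delta_{\min}\gg\eta$.

(IN3) For all $j,k\in\mathcal S$ with $b_j\ne b_k$, we have $|b_j-b_k|\ge9\sqrt{M_1}\,\eta\max_{l\in\mathcal S}\sigma(b_l)/\delta_{\min}$.

Apart from (IN3), which is discussed below, these are the assumptions of GKCS. We read their sub-Gaussian norm in the standard way, and we state explicitly the bounds on $\Theta$ that their proofs use. Under (R1), the weighted norm in their (R3) is equivalent to ours.

THEOREM 2 (Theorem 3 of GKCS). *Assume* (R1)–(R3), (IN1-P), (IN2), (IN3) *and $\sqrt{s_{z1}}\,s\log p/\sqrt n\to0$. Then $\mathbf P(\widehat{\mathcal V}\ne\mathcal V)=O(m^{-\kappa})$ for an absolute constant $\kappa>0$, and*

$$\sqrt n(\widehat\beta-\beta)=T+\Delta,\qquad T\mid W\sim N(0,\mathrm{Var}),\qquad \mathrm{Var}=\frac{\sigma^2\nu(\gamma_{\mathcal V})^2}{\|\gamma_{\mathcal V}\|_2^4},\qquad \frac{\Delta}{\sqrt{\mathrm{Var}}}\xrightarrow{p}0 .$$

*Moreover, $\widehat{\mathrm{Var}}/\mathrm{Var}\xrightarrow{p}1$ and $\mathbf P(\beta\in\mathrm{CI})\to1-\alpha$.*

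Lemma 2 of GKCS writes the probability of a selection error as a power of $p$, although their bound (65), like ours with $m=p_z$, gives a power of $p_z$. The two forms agree when $\log p_z\asymp\log p$, and the rate plays no role in their Theorem 3.

### 4.3. *The Separation Condition*

With $m=p_z$, the separation condition printed as (21) in GKCS is

$$|b_j-b_k|\ \ge\ \frac{12(1+\max_{l\in\mathcal S}|b_l|)}{\delta_{\min}}\sqrt{\frac{M_1}{\lambda_{\min}(\Theta)}}\;\eta . \tag{6}$$

Multiplying $Y$ and $D$ by $t>0$ changes neither the ratios $b_j$ nor the votes, yet it divides the right side of (6) by $t^2$. The scale factor therefore has to be corrected.

PROPOSITION 2. *There is a sequence of models that satisfies* (6) *and every assumption of Theorem 2 other than* (IN3), *and for which $\mathbf P(\beta\in\mathrm{CI})\to0$.*

Displays (152)–(153) of the original proof need the factor $12\sqrt{M_1/\lambda_{\min}(\Theta)}$ in (6) to be replaced by at least $9.06\sqrt{M_1M_2}$. Since $\sigma(b)\le\sqrt{\lambda_{\max}(\Theta)}\,(1+|b|)$, that condition implies (IN3). So does (6) with $\lambda_{\max}(\Theta)$ in place of $1/\lambda_{\min}(\Theta)$, and so does (6) as printed whenever $\det\Theta\le16/9$. Theorem 2 thus contains the original theorem once its scale factor is corrected.

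## 5. Conclusion and Discussion

Each vote compares two instruments, so the corresponding contrast lies in a plane determined by the design, whatever its random coefficients are. Controlling the entire plane multiplies a tail probability by only a logarithmic factor, and the slack in the constant $2.01$ absorbs this. Proposition 1 does not refer to how the inputs were computed, so it applies to any reduced-form estimator for which (C1)–(C3) can be checked. As in the original theorems, coverage relies on well separated ratios; Guo [2023] studies inference when separation fails.

## A. Supplementary Materials: Proofs of Theorems

### A.1. *Three Identities*

For every real $b$,

$$\widehat\Gamma-b\widehat\gamma=(\Gamma-b\gamma)+Ec_b. \tag{7}$$

Let $j,k\in\mathcal S\cap\widehat{\mathcal S}$ and take $b=b_j$. The vector $\Gamma-b_j\gamma$ has $j$th entry $0$ and $k$th entry $\gamma_k(b_k-b_j)$. The $j$th entry of (7) gives

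$$\widehat b_j-b_j=I_j^\top Ec_{b_j}/\widehat\gamma_j. \tag{8}$$

Since $a_{jk}^\top\widehat\Gamma=\widehat\pi_k^{[j]}$ and $a_{jk}^\top\widehat\gamma=0$, multiplying (7) by $a_{jk}^\top$ gives

$$\widehat\pi^{[j]}_k=\gamma_k(b_k-b_j)+a_{jk}^\top Ec_{b_j}. \tag{9}$$

Finally, if $\widehat{\mathcal V}=\mathcal V$, then $\widehat w^\top(\Gamma-\beta\gamma)=0$, and (7) with $b=\beta$ gives

$$\widehat\beta-\beta=\widehat w^\top Ec_\beta/\widehat w^\top\widehat\gamma. \tag{10}$$

### A.2. *Proof of Proposition 1*

Condition (C1) with $a=I_j$ and $c=(0,1)^\top$, together with $\tau_j>0$, gives $|\widehat\gamma_j-\gamma_j|<\tau_j$. Hence no $j\notin\mathcal S$ is kept. For $j\in\mathcal S$, (C2) gives $\widehat\gamma_j/\gamma_j\in[0.999,1.001]$ and $|\widehat\gamma_j|\ge999\,\tau_j$. Thus $\widehat{\mathcal S}=\mathcal S$.

Let $j,k\in\mathcal S$. By the triangle inequality, (8) and (C1),

$$|\widehat\sigma(\widehat b_j)-\widehat\sigma(b_j)|\le\widehat\Theta_{22}^{1/2}\,|\widehat b_j-b_j|\le\frac{\tau_j}{|\widehat\gamma_j|}\,\widehat\sigma(b_j)\le\frac{\widehat\sigma(b_j)}{999}. \tag{11}$$

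Because $\sqrt{4.01}<2.01\cdot998/999$, it follows from (9), (C1) and (11) that

$$|\widehat\pi_k^{[j]}-\gamma_k(b_k-b_j)|\le\tau_{jk}.$$

So $j$ votes for $k$ if $b_j=b_k$. If $b_j\neq b_k$, we use

$$\nu(a_{jk})\le\bar\nu\,(1+|\widehat\gamma_k/\widehat\gamma_j|)\le2.003\,\bar\nu\,|\gamma_k|/\delta_{\min}.$$

With (11) and (C3), this yields

$$2\tau_{jk}\le8.1\,\eta\,\bar\nu\,\widehat\sigma(b_j)\,|\gamma_k|/\delta_{\min}<|\gamma_k(b_k-b_j)|,$$

so $j$ does not vote for $k$.

Each member of $\mathcal V$ therefore receives $|\mathcal V|$ votes. Any other $k\in\mathcal S$ receives fewer than $|\mathcal V|$ votes by (IN1-P). It also receives at most $|\mathcal S|-|\mathcal V|$ votes, and hence fewer than $|\mathcal S|/2$. This proves $\widehat{\mathcal V}=\mathcal V$. ∎

### A.3. *Proof of Theorem 1*

For least squares, $E=\widehat U^\top W^\top\epsilon/n$ and $\nu(a)^2=a^\top\widehat\Sigma^{-1}a$. The law of large numbers and the central limit theorem give $\widehat\Sigma\xrightarrow{p}\Sigma$, $E=O_p(n^{-1/2})$ and $\widehat\Theta\xrightarrow{p}\Theta$.

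If $\Theta c=0$, then $\epsilon c=0$ almost surely, so $Ec=0$ and $\widehat\Theta c=0$. It therefore suffices to check (C1) for unit vectors $a$ and for unit vectors $c$ in the range of $\Theta$. Uniformly over these, the left side is $O_p(n^{-1/2})$. With probability tending to one, the right side exceeds a fixed positive multiple of $\eta\gg n^{-1/2}$. Thus (C1) holds with probability tending to one. So do (C2) and (C3), because $\eta\to0$ and the parameters are fixed. Proposition 1 gives $\mathbf P(\widehat{\mathcal V}=\mathcal V)\to1$.

It follows that $\widehat w\xrightarrow{p}w=A\gamma_{\mathcal V}$, where $w^\top\Sigma^{-1}w=w^\top\gamma=\gamma_{\mathcal V}^\top A\gamma_{\mathcal V}>0$. Since $W^\top\epsilon c_\beta/\sqrt n\xrightarrow{d}N(0,\sigma^2\Sigma)$, identity (10) and Slutsky's theorem give the stated limit law. By (5), $\widehat{\mathrm{Var}}$ converges in probability to the limiting variance, and coverage follows. ∎

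### A.4. *Proof of Theorem 2*

From now on $n$ is large, $C$ denotes constants that depend only on $M_1$ and $M_2$, and $o(1)$ terms are bounded by deterministic null sequences. The next lemma, proved in Section B.1, collects what we need about the inputs.

LEMMA 1. *Assume* (R1), (R2), *$s\geq1$, $p\to\infty$ and $s\log p/\sqrt n\to0$. With probability $1-O(p^{-0.001})$,*

$$E=\widehat U^\top W^\top\epsilon/n+R,\qquad \|R\|_\infty\le Cs\log p/n,\qquad \|\widehat\Theta-\Theta\|_\infty=o(1), \tag{12}$$

$$\bar\nu\le M_1^{1/2}+o(1),\qquad \nu(a)\ge\{M_1^{-1/2}-o(1)\}\|a\|_2\quad\text{whenever }\|a\|_0\le2s. \tag{13}$$

**Selection.** Given $W$, the matrix $G=\epsilon\,\Theta^{-1/2}$ has i.i.d. standard normal entries. For $J\subseteq\{1,\dots,p_z\}$ of size one or two, let $P_J$ be the orthogonal projection onto the span of the vectors $W\widehat U_{\cdot j}$, $j\in J$. For every $a$ supported on $J$ and every $c$,

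$$|a^\top\widehat U^\top W^\top\epsilon c|/n=|(W\widehat Ua)^\top P_JG\,\Theta^{1/2}c|/n\le n^{-1/2}\,\|P_JG\|_F\,\nu(a)\,\|c\|_\Theta. \tag{14}$$

Given $W$, the variable $\|P_JG\|_F^2$ is chi-squared with at most four degrees of freedom, so it exceeds $x$ with probability at most $(1+x/2)e^{-x/2}$. There are at most $m^r$ sets of size $r$. Hence, outside an event of probability $O(m^{-0.001}\log m)$,

$$\|P_JG\|_F^2\le2.002\,|J|\log m\quad\text{for all such }J. \tag{15}$$

For the rest of the proof we work on the event where (12), (13) and (15) hold. Uniformly over $\|a\|_0\le2$ and $c\in\mathbb R^2$,

$$|a^\top Rc|\le2\|R\|_\infty\|a\|_2\|c\|_2=o(\eta)\,\nu(a)\|c\|_\Theta,\qquad \|c\|_{\widehat\Theta}=\{1+o(1)\}\|c\|_\Theta .$$

Since $2.002<2.005$, these bounds with (14) and (15) give (C1). Condition (C2) follows from $\tau_j\asymp\eta$ and (IN2). Condition (C3) follows from (IN3), because $\bar\nu\,\widehat\sigma(b_j)\le\{1+o(1)\}\sqrt{M_1}\,\sigma(b_j)$ and $8.1<9$. Proposition 1 gives $\widehat{\mathcal V}=\mathcal V$.

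**Normal approximation.** Put $g=\gamma_{\mathcal V}$ and $d=(\widehat\gamma-\gamma)_{\mathcal V}$, so that $\widehat w=g+d$. Condition (C1) gives $\|E\|_\infty\le C\eta$. Hence, by (R3),

$$\|d\|_1\le\sqrt n\,\eta\,\|d\|_1\le Cs_{z1}\log p/\sqrt n=o(\|g\|_2). \tag{16}$$

By (13), $\nu(d)\le\bar\nu\|d\|_1\le C\|d\|_1$ and $\nu(g)\ge\|g\|_2/C$. Therefore

$$\|\widehat w\|_2/\|g\|_2=1+o(1),\qquad \nu(\widehat w)/\nu(g)=1+o(1). \tag{17}$$

Define, on the whole sample space, $T=g^\top\widehat U^\top W^\top\epsilon c_\beta/(\sqrt n\,\|g\|_2^2)$. By (R2), $T\mid W\sim N(0,\mathrm{Var})$. Equations (10) and (12) give

$$\frac{\|\widehat w\|_2^2}{\|g\|_2^2}\,\sqrt n(\widehat\beta-\beta)=T+\frac{\sqrt n\,(g^\top R+d^\top E)\,c_\beta}{\|g\|_2^2}.$$

We have $\|c_\beta\|_1\le C\sigma$ and $\sqrt{\mathrm{Var}}\ge\sigma/(C\|g\|_2)$. By (12) and (16), the last term divided by $\sqrt{\mathrm{Var}}$ is therefore bounded in absolute value by

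$$\frac{C\sqrt n\,(\|g\|_1\|R\|_\infty+\eta\|d\|_1)}{\|g\|_2}\le\frac{C\sqrt{s_{z1}}\,s\log p}{\sqrt n}+o(1)=o(1).$$

Together with (17) and $T/\sqrt{\mathrm{Var}}=O_p(1)$, this proves $\Delta/\sqrt{\mathrm{Var}}\xrightarrow{p}0$.

**Coverage.** By (13) and (R3), $\sqrt{\mathrm{Var}/n}\le C\sigma\sqrt{s_{z1}}/(\sqrt n\,\|g\|_2)=o(\sigma)$. Hence

$$|\widehat\sigma(\widehat\beta)-\widehat\sigma(\beta)|\le C|\widehat\beta-\beta|=o_p(\sigma),$$

and so $\widehat\sigma(\widehat\beta)/\sigma\xrightarrow{p}1$. With (5) and (17), this gives $\widehat{\mathrm{Var}}/\mathrm{Var}\xrightarrow{p}1$. Slutsky's theorem completes the proof. ∎

## B. Supplementary Materials: Proofs of Auxiliary Results

### B.1. *Proof of Lemma 1*

The hypotheses imply $s\lambda\to0$.

**Concentration.** Let $Q$ be a product of two variables whose $L_q$ norms are at most $C\sqrt q$ for all $q\geq1$. Suppose that $\mathbf EQ^2\le K^2$ for a constant $K>0$. The $L_q$ norm of $Q-\mathbf EQ$ is at most $Cq$, so the exponential series gives

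$$\log\mathbf Ee^{t(Q-\mathbf EQ)}\le K^2t^2/2+C|t|^3$$

for small $|t|$. Let $\bar Q$ be the mean of $n$ independent copies of $Q$. Markov's inequality with $t=\pm3\lambda/K$ gives

$$\mathbf P(|\bar Q-\mathbf EQ|>3K\lambda)\le2p^{-9/2+o(1)}. \tag{18}$$

Let $\Omega=\Sigma^{-1}$ and $\xi=\Omega_{\cdot j}^\top W_{i\cdot}$. Then $\mathbf E\xi^2=\Omega_{jj}\le M_1$, and the $L_8$ norms of $\xi$ and $W_{ik}$ are at most $\sqrt8M_1^2$ and $\sqrt8M_1$. By Hölder's inequality,

$$\mathbf E\,\xi^2W_{ik}^2\le(\mathbf E\xi^2)^{2/3}(\mathbf E\,\xi^2W_{ik}^6)^{1/3}\le M_1^{2/3}(8^4M_1^{10})^{1/3}=16M_1^4 .$$

Thus $K=4M_1^2$ is admissible for the entries of $\widehat\Sigma\Omega$. Applying (18) to $O(p^2)$ averages shows that, with probability $1-O(p^{-2})$, for all $j$,

$$\|\widehat\Sigma\Omega_{\cdot j}-I_j\|_\infty\le12M_1^2\lambda,\qquad \|W\Omega_{\cdot j}\|_n^2\le M_1+C\lambda, \tag{19}$$

$$\|\widehat\Sigma-\Sigma\|_\infty\le C\lambda,\qquad \|\epsilon^\top\epsilon/n-\Theta\|_\infty\le C\lambda. \tag{20}$$

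The normal tail bound, applied given $W$, shows that with probability at least $1-4p^{-0.001}$,

$$|W_{\cdot l}^\top\epsilon_{\cdot r}|/n\le(2.002\,\Theta_{rr})^{1/2}\,\lambda\,\|W_{\cdot l}\|_n\qquad(l\le p,\ r=1,2). \tag{21}$$

The rest of the argument is deterministic given (19)–(21). By (20), every $h\in\mathbb R^p$ satisfies

$$\big|\,\|Wh\|_n^2-h^\top\Sigma h\,\big|\le C\lambda\|h\|_1^2. \tag{22}$$

**Proof of (13).** By (19), $\Omega_{\cdot j}$ is feasible in (3), so $\nu(I_j)^2\le M_1+C\lambda$. The constraint in (3) and the Cauchy–Schwarz inequality give

$$\|a\|_2^2-12M_1^2\lambda\|a\|_1^2\le a^\top\widehat\Sigma\widehat Ua\le\|Wa\|_n\,\nu(a).$$

If $\|a\|_0\le2s$, then $\lambda\|a\|_1^2=o(1)\|a\|_2^2$, and (22) gives $\|Wa\|_n^2\le\{M_1+o(1)\}\|a\|_2^2$. This proves (13).

**Proof of (12).** Fix $r\in\{1,2\}$. Put $\varepsilon=\epsilon_{\cdot r}$, $h=\widetilde\theta_{\cdot r}-\theta_{\cdot r}$ and $\mu=\sqrt{2.01}\,\lambda$. Let $u$ be the sum of $\|W_{\cdot l}\|_n|h_l|$ over the support of $\theta_{\cdot r}$, and let $v$ be the sum over its complement. By (20), the numbers $\|W_{\cdot l}\|_n$ and $\|\varepsilon\|_n$ lie in $[1/C,C]$.

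Since $\sqrt{2.002/2.01}<0.999$, (20) and (21) give $|\varepsilon^\top Wh|/n\le0.999\,\mu\|\varepsilon\|_n(u+v)$. Hence

$$\|\varepsilon\|_n-0.999\,\mu(u+v)\le\|\varepsilon-Wh\|_n\le\|\varepsilon\|_n+\mu(u-v). \tag{23}$$

The first inequality is Cauchy–Schwarz applied to $\varepsilon^\top(\varepsilon-Wh)$. The second compares the values of (2) at $\widetilde\theta_{\cdot r}$ and $\theta_{\cdot r}$.

The two ends of (23) give $v\le1999\,u$, and so $\|h\|_1\le C\sqrt s\,\|h\|_2$. We now bound $\|Wh\|_n^2$ below using (22) and $s\lambda\to0$, and above by squaring the second inequality in (23):

$$\frac{\|h\|_1^2}{Cs}\le\|Wh\|_n^2\le C\lambda\|h\|_1+C\lambda^2\|h\|_1^2 .$$

Since $s\lambda^2\to0$, it follows that $\|h\|_1\le Cs\lambda$ and $\|Wh\|_n=o(1)$.

The second of these bounds and (20) give $\|\widehat\Theta-\Theta\|_\infty=o(1)$. By (4), the $j$th row of $R$ is $(I_j-\widehat\Sigma\widehat U_{\cdot j})^\top(\widetilde\theta-\theta)$. The constraint in (3) therefore gives $\|R\|_\infty\le12M_1^2\lambda\cdot Cs\lambda$, which proves (12). ∎

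### B.2. *Proof of Proposition 2*

Take $m=p=p_z=2n$ and a standard normal design, so that (R1) holds with $M_1=1$. Let

$$\Theta=\mathrm{diag}(16,16),\qquad\beta=0,\qquad\gamma=4(I_1+I_2+I_3),\qquad\pi=4\eta I_3 .$$

Then $(b_1,b_2,b_3)=(0,0,\eta)$ and $\mathcal V=\{1,2\}$. The right side of (6) is $\tfrac34(1+\eta)\eta$, which is less than $\eta$ for large $n$. The other assumptions hold with $s=s_{z1}=3$.

The verification of (C1) and (C2) in Section A.4 did not use (IN3). Hence $\widehat{\mathcal S}=\{1,2,3\}$ and (11) hold with probability tending to one. By Lemma 1, the first three rows of $E$ are $O_p(n^{-1/2})$. For distinct $j,k\le3$, identity (9) then gives $|\widehat\pi_k^{[j]}|\le4\eta+O_p(n^{-1/2})$. On the other hand, (11)–(13) and $\|a_{jk}\|_2\ge1$ give $\tau_{jk}\ge7\eta$ with probability tending to one.

So with probability tending to one, all three instruments vote for one another and $\widehat{\mathcal V}=\{1,2,3\}$. By (5), $\widehat\beta=\eta/3+O_p(n^{-1/2})$ and $\widehat{\mathrm{Var}}=O_p(1)$. Since $\sqrt n\,\eta\to\infty$, the probability that the interval contains $\beta=0$ tends to zero. ∎
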